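\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Pic{\operatorname{Pic}}
\def\rk{\operatorname{rank}}
\def\id{\operatorname{id}}

\begin{document}

\title[Orders of automorphisms of manifolds of $K3^{[n]}$ type]{Orders of automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we determine all finite orders of automorphisms and of
bimeromorphic self-maps of hyperk\"ahler manifolds of $K3^{[n]}$ type.
In every dimension the maximum is $66$.
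\end{abstract}
\maketitle

\section*{Introduction}

A compact hyperk\"ahler manifold $X$ is of {\em $K3^{[n]}$ type} if it is a deformation
of the Hilbert scheme of $n$ points on a K3 surface.
A bimeromorphic self-map $f$ of $X$ of finite order $m$ multiplies the symplectic form by a
root of unity. We call the order $t$ of this root the {\em transcendental value} of $f$.
The map is {\em symplectic} if $t=1$, {\em purely non-symplectic} if $t=m$, and {\em mixed} otherwise.

For complex K3 surfaces, Keum \cite{Keum} proved that the finite orders of automorphisms are exactly the integers
$m$ with $\varphi(m)\leq 20$, where $\varphi$ is Euler's function.
By Machida and Oguiso \cite{MO}, all of them except $60$ are orders of purely non-symplectic automorphisms.
For $K3^{[n]}$ type, classification results are available for symplectic automorphisms
\cite{Mongardi, HuyConway, HM2}, for non-symplectic automorphisms of prime order
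\cite{BCS, BCMS, CC, BC}, and for those acting trivially on the Picard group \cite{Muller}.
These results bound the two factors $t$ and $m/t$ separately.
They do not determine the possible products, since a mixed map need not have a
primitive $m$-th root of unity as an eigenvalue in cohomology.
As far as we know, the possible orders had not been determined in general. We prove the following.

\begin{theorem}\label{main}
Let $n\geq 2$ and $m\geq 1$. The following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item some manifold of $K3^{[n]}$ type has an automorphism of order $m$;
\item some manifold of $K3^{[n]}$ type has a bimeromorphic self-map of order $m$;
\item the pair $(m,n)$ appears in Table \ref{orders}.
\end{enumerate}
In particular the largest finite order is $66$ for every $n$.
The transcendental values of such maps are the same integers with the exception of $60$,
and each of them is the order of a purely non-symplectic automorphism.
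\end{theorem}

\begin{table}[h]
\begin{tabular}{c|l}
$m$ & $n$\\
\hline\hline
$\varphi(m)\leq 20$ & all $n\geq 2$\\
\hline
$23$ & $-23$ is a square modulo $4(n-1)$, i.e.\ $n=2,3,4,5,7,9,10,13,\dots$\\
\hline
$46$ & $n=24$
\end{tabular}
\vspace{0.2cm}
\caption{Finite orders on manifolds of $K3^{[n]}$ type}\label{orders}
\end{table}

The examples in the first row come from K3 surfaces. Order $23$ is due to Boissi\`ere, Camere,
Mongardi and Sarti \cite{BCMS} for $n=2$ and to Brandhorst and Cattaneo \cite{BC} in general,
and order $46$ falls under the classification of Muller \cite{Muller}.
Our contribution is that the list is complete: there is no mixed map with $\varphi(m)>20$,
and the transcendental value $60$ does not occur in any dimension.

The proof studies $f$ through a symplectic power of it, whose action in cohomology is that of an element of the
Conway group. Its core is a statement about the Mukai lattice, which also determines the
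orders of the autoequivalences of K3 surfaces fixing a stability condition (Corollary \ref{derived}).

\section{Preliminaries}

All lattices are even and non-degenerate. The discriminant group of a lattice $M$ is $A_M=M^*/M$,
and the {\em length} of a finite abelian group is its minimal number of generators.
We write $\Phi_d$ for the $d$-th cyclotomic polynomial, and $\Lambda$ for the {\em Mukai lattice},
the unimodular lattice of signature $(4,20)$. A {\em root} is a vector of square $-2$.

We will use the following standard facts \cite{Nikulin}; see \cite{McMullen, BC}
for their use in gluing isometries.
If $g\in O(\Lambda)$ and $M\subset\Lambda$ is a primitive $g$-invariant sublattice, there is a
$g$-equivariant isomorphism $A_M\cong A_{M^\perp}$.
If $M=\Lambda^h$ is the invariant lattice of an isometry $h$ of order $s$, then $sA_M=0$.
Indeed, $M^*$ is the image of $\Lambda$ under the projection $\frac1s(1+h+\dots+h^{s-1})$.

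\subsection{Admissible isometries}

We call an isometry $g\in O(\Lambda)$ of finite order {\em admissible} if there are orthogonal
$g$-invariant positive definite planes $P_1,P_2\subset \Lambda\otimes\R$ such that
\begin{itemize}
\item $g$ acts on $P_1$ as a rotation;
\item $g^2$ acts on $P_2$ as the identity;
\item no root of $\Lambda$ is orthogonal to $P=P_1\oplus P_2$.
\end{itemize}
For such an isometry we denote by $m$ its order, by $t$ its order on $P_1$ and by $k$ its order on $P$.
We put
\[
h=g^k,\qquad s=m/k,\qquad N=\Lambda^h,\qquad C=N^\perp.
\]
Thus $h$ has order $s$ and fixes $P$ pointwise.
Either $k=t$, or $t$ is odd and $k=2t$. In both cases $\varphi(k)=\varphi(t)$. Moreover
\begin{equation}\label{rank}
\varphi(k)\leq \rk N-2.
\end{equation}
This is clear if $t\leq 2$. If $t\geq 3$, then $N\otimes\R$ contains the kernel of $\Phi_t(g)$,
which has dimension at least $\varphi(t)$ and meets $P_2$ trivially.

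Let $X$ be a manifold of $K3^{[n]}$ type with $n\geq 2$, and let $\sigma$ be its symplectic form.
We identify $H^2(X,\Z)$, with its Beauville--Bogomolov form, with $v^\perp\subset\Lambda$,
where $v$ is primitive and $v^2=2n-2$. We recall three known results.

\begin{enumerate}[\rm (a)]
\item The group of bimeromorphic self-maps of $X$ acts faithfully on $H^2(X,\Z)$, by
monodromy operators preserving the Hodge structure
(\cite{Beauville}, \cite[Theorem 2.1]{HT}, \cite{HuyBasic}).
\item An isometry of $H^2(X,\Z)$ is a monodromy operator if and only if it preserves the orientation of
positive definite $3$-spaces and acts as $\pm1$ on the discriminant group \cite[Lemma 9.2]{Markman}.
The second condition means that it extends to an isometry of $\Lambda$ sending $v$ to $\pm v$.
\item Every root in $\Pic(X)$ has a non-zero integer multiple which is effective
\cite[Theorem 9.17]{Markman}.
\end{enumerate}

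\begin{lemma}\label{extend}
Let $f$ be a bimeromorphic self-map of $X$ of order $m$ and transcendental value $t$.
Then $f^*$ extends to an admissible isometry $g$ with the same invariants $m$ and $t$. One can take
$P_1=\langle \operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ and $P_2=\langle\kappa,v\rangle$,
where $\kappa\in H^{1,1}(X,\R)$ is fixed by $g$ and $g(v)=\pm v$.
\end{lemma}

\begin{proof}
By (a) and (b), $f^*$ has order $m$ and extends to an isometry $g$ with $g(v)=\epsilon v$.
If $n=2$ we can take $\epsilon=1$. If $n>2$, the sign $\epsilon$ is determined by the action on the discriminant
group, so that $\epsilon^m=1$. Thus $g$ has order $m$.

Let $\omega$ be a K\"ahler class and let $\kappa=\sum_{i=0}^{m-1}(f^i)^*\omega$.
All the summands lie in the positive cone, so $\kappa^2>0$.
A root orthogonal to $\sigma$ and $v$ belongs to $\Pic(X)$. By (c), it has a non-zero multiple
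which is the class of an effective divisor $D$. Then
\[
(\kappa,D)=\sum_i(\omega,(f^{-i})^*D)>0,
\]
so the root is not orthogonal to $\kappa$.
\end{proof}

\subsection{The Conway group}

Let $g$ be admissible. We write $\prod_{d\mid s}\Phi_d^{e_d}$ for the characteristic polynomial of $h$,
so that $e_1=\rk N$, and we denote by $a$ the length of $A_N$.
The same polynomial can be written as $\prod_j(x^j-1)^{b_j}$. The symbol $\prod_j j^{b_j}$ is the
{\em Frame shape} of $h$, and $e_d=\sum_{d\mid j}b_j$.

The isometry $h$ fixes pointwise a positive definite $4$-space which is orthogonal to no root.
By a theorem of Gaberdiel, Hohenegger and Volpato \cite{GHV} (see also \cite[\S 2]{HuyConway}),
this implies that $C(-1)$ embeds primitively in the Leech lattice $L$, and that $h|_C$ extends to
an isometry of $L$ which is the identity on the orthogonal complement.
This element of $Co_0=O(L)$, still denoted by $h$, has the same order and Frame shape, and
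$A_N\cong A_C\cong A_{L^h}$.

There are $42$ conjugacy classes in $Co_0$ with $e_1\geq 4$. They are listed in \cite{GHV, CHVZ},
and their invariant lattices are given in \cite{HL, HM1}. We need the following part of these tables.

\begin{proposition}\label{conway}
Assume $s>1$. Then $s\leq 12$ or $s\in\{14,15\}$, and $e_s>0$.
The Frame shape of $h$ appears in Table \ref{shapes} in each of the following cases:
$e_1\geq 8$; $e_1\geq 6$ and $s\geq 7$; $s\in\{14,15\}$.
Where the last column of the table is filled, it gives the group $A_N$.
\end{proposition}

\begin{table}[h]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|l|c}
$s$ & Frame shape & $e_1$ & $e_d$ for $d>1$ & $A_N$\\
\hline\hline
2 & $1^82^8$ & 16 & $e_2=8$ & $(\Z/2)^8$\\
  & $2^{12}$ & 12 & $e_2=12$ & \\
  & $1^{-8}2^{16}$ & 8 & $e_2=16$ & \\
\hline
3 & $1^63^6$ & 12 & $e_3=6$ & $(\Z/3)^6$\\
  & $3^8$ & 8 & $e_3=8$ & \\
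\hline
4 & $1^42^24^4$ & 10 & $e_2=6,\ e_4=4$ & $(\Z/2)^2\oplus(\Z/4)^4$\\
  & $2^44^4$ & 8 & $e_2=8,\ e_4=4$ & \\
  & $1^82^{-8}4^8$ & 8 & $e_2=0,\ e_4=8$ & \\
\hline
5 & $1^45^4$ & 8 & $e_5=4$ & \\
\hline
6 & $1^22^23^26^2$ & 8 & $e_2=4,\ e_3=4,\ e_6=2$ & \\
\hline
7 & $1^37^3$ & 6 & $e_7=3$ & $(\Z/7)^3$\\
\hline
8 & $1^22^14^18^2$ & 6 & $e_2=4,\ e_4=3,\ e_8=2$ & \\
\hline
14 & $1^12^17^114^1$ & 4 & $e_2=2,\ e_7=2,\ e_{14}=1$ & \\
\hline
15 & $1^13^15^115^1$ & 4 & $e_3=2,\ e_5=2,\ e_{15}=1$ &
\end{tabular}
\vspace{0.2cm}
\caption{Frame shapes of $h$}\label{shapes}
\end{table}

\begin{lemma}\label{hermite}
If $e_1=8$, then $a\geq 4$.
\end{lemma}

\begin{proof}
The lattice $L^h$ has rank $8$ and minimum at least $4$. Hermite's constant in dimension $8$
equals $2$, so $|A_N|=\det L^h\geq 2^8$.
On the other hand $s\leq 6$ by Table \ref{shapes}, so $|A_N|\leq 6^a$. Since $6^3<2^8$, we get $a\geq 4$.
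\end{proof}

\section{Proof of the main Theorem}

In this section $g$ is an admissible isometry. We first give two obstructions
to the existence of a $k$-th root of $h$.
For a divisor $d>1$ of $s$, let $k_d$ be the largest divisor of $k$ whose prime factors all divide $d$.
Then $\varphi(dk_d)=k_d\varphi(d)$.

\begin{lemma}\label{roots}
Let $d>1$ be a divisor of $s$ and let $V_d\subset\Lambda\otimes\Q$ be the kernel of $\Phi_d(h)$.
The order of every eigenvalue of $g$ on $V_d$ is a multiple of $dk_d$. In particular $k_d$ divides $e_d$.
\end{lemma}

\begin{proof}
Let $u$ be the order of such an eigenvalue. Its $k$-th power has order $u/\gcd(u,k)=d$.
Hence, for a prime $p$ dividing $d$, the exponent of $p$ in $u$ is the sum of its exponents in $d$ and in $k$.
This shows that $dk_d$ divides $u$. Therefore each irreducible factor of the characteristic polynomial
of $g|_{V_d}$ has degree divisible by $k_d\varphi(d)$. Since $\dim V_d=e_d\varphi(d)$, the last claim follows.
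\end{proof}

\begin{lemma}\label{glue}
Let $\ell$ be a prime dividing $t$ and not dividing $s$, and let $q$ be the largest power of $\ell$ dividing $k$.
Assume that $\varphi(q)>e_d/k_d$ for all divisors $d>1$ of $s$. Then
\[
a\leq e_1-\varphi(k).
\]
\end{lemma}

\begin{proof}
The number $q$ is also the largest power of $\ell$ dividing $m$, and it divides $t$.
Let $\rho=g^{m/\ell}$. If $\rho$ acts non-trivially on $V_d$ for some $d>1$, then $g|_{V_d}$ has an
eigenvalue of order divisible by $q$, hence by $dk_dq$ by Lemma \ref{roots}. This gives
\[
e_d\varphi(d)=\dim V_d\geq\varphi(dk_dq)=k_d\varphi(d)\varphi(q),
\]
against the assumption. Thus $\rho$ acts trivially on $C$, and therefore on $A_N\cong A_C$.

Let $p$ be a prime dividing $s$. Since $p\neq\ell$, there is an orthogonal decomposition
\[
N\otimes\Z_p=(N^\rho\otimes\Z_p)\oplus N'
\]
such that $1-\rho$ is invertible on $N'$ and on its dual. Then $1-\rho$ is both invertible and zero
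on $A_{N'}$, so $A_{N'}=0$. Hence the $p$-part of $A_N$ has length at most $\rk N^\rho$.
Since $sA_N=0$, we obtain $a\leq \rk N^\rho$.

Finally, $t$ does not divide $m/\ell$. Hence $\rho$ fixes no non-zero vector of the kernel of $\Phi_t(g)$,
which is a subspace of $N\otimes\Q$ of dimension at least $\varphi(k)$.
Thus $\rk N^\rho\leq e_1-\varphi(k)$.
\end{proof}

\begin{proposition}\label{mixed}
If $s>1$, then $\varphi(m)\leq 20$. If $s=1$, then $\varphi(m)\leq 22$.
\end{proposition}

\begin{proof}
The second statement is \eqref{rank}. Assume that $s>1$ and $\varphi(sk)>20$.
We have $e_1\geq\varphi(k)+2$ by \eqref{rank}. Proposition \ref{conway} then gives $\varphi(k)\leq 14$
and bounds $s$ in terms of $\varphi(k)$. Since $14$ is not a value of $\varphi$, we are left with the $32$ pairs
in Table \ref{pairs}. We exclude them in three steps.

\begin{table}[h]
\renewcommand{\arraystretch}{1.15}
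\begin{tabular}{c|l|c|l}
$\varphi(k)$ & $k$ & $s$ & pairs $(s,k)$ with $\varphi(sk)>20$\\
\hline\hline
$\leq2$ & $1,2,3,4,6$ & $\leq 15,\ \neq 13$ & $(12,6),(14,4),(14,6),(15,3),(15,6)$\\
\hline
4 & $5,8,10,12$ & $\leq 8$ & $(6,12),(7,5),(7,8),(7,10),$\\
 & & & $(7,12),(8,8),(8,10),(8,12)$\\
\hline
6 & $7,9,14,18$ & $\leq 6$ & $(4,14),(4,18),(5,7),(5,9),$\\
 & & & $(5,14),(5,18),(6,14),(6,18)$\\
\hline
8 & $15,16,20,24,30$ & $\leq 4$ & $(3,15),(3,24),(3,30),$\\
 & & & $(4,16),(4,20),(4,24),(4,30)$\\
\hline
10 & $11,22$ & $\leq 3$ & none\\
\hline
12 & $13,21,26,28,36,42$ & $2$ & $(2,26),(2,28),(2,36),(2,42)$
\end{tabular}
\vspace{0.2cm}
\caption{The pairs to be excluded}\label{pairs}
\end{table}

\smallskip
{\em Step 1.} Thirteen pairs violate the condition $k_d\mid e_d$ of Lemma \ref{roots}.
\begin{itemize}
\item For $(4,16)$, $(4,20)$, $(4,24)$ we have $e_1\geq 10$, so the Frame shape is $1^42^24^4$.
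Here $4$ divides $k_2$, while $e_2=6$.
\item For $(8,8)$, $(8,10)$, $(8,12)$ we have $e_1\geq 6$, so the Frame shape is $1^22^14^18^2$.
Here $k_4$ is even, while $e_4=3$.
\item For $(6,12)$, $(6,18)$, $(12,6)$ we have $k_s\varphi(s)\geq 24$,
while $0<e_s\varphi(s)\leq\rk C\leq 20$.
\item For $(14,4)$, $(14,6)$, $(15,3)$, $(15,6)$ we have $k_s>1$, while $e_s=1$.
\end{itemize}

\smallskip
{\em Step 2.} Eighteen pairs violate Lemma \ref{glue}. For each of them, Table \ref{test} lists
all Frame shapes allowed by \eqref{rank} and a choice of $q$.
The last column comes from Table \ref{shapes} and Lemma \ref{hermite}.
In every row $\varphi(q)>\max_{d>1} e_d/k_d$ and $a>e_1-\varphi(k)$, which is a contradiction.

\begin{table}[h]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c|l|c|c|c}
$s$ & $k$ & Frame shape & $q$ & $\max e_d/k_d$ & $e_1-\varphi(k)$ & $a$\\
\hline\hline
2 & $26,28,36,42$ & $1^82^8$ & $13,7,9,7$ & $\leq4$ & 4 & 8\\
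\hline
3 & $15,24,30$ & $1^63^6$ & $5,8,5$ & 2 & 4 & 6\\
\hline
4 & $30$ & $1^42^24^4$ & $5$ & 3 & 2 & 6\\
  & $14,18$ & $1^42^24^4$ & $7,9$ & 3 & 4 & 6\\
  & $14,18$ & $2^44^4$ & $7,9$ & 4 & 2 & $\geq4$\\
  & $14,18$ & $1^82^{-8}4^8$ & $7,9$ & 4 & 2 & $\geq4$\\
\hline
5 & $7,9,14,18$ & $1^45^4$ & $7,9,7,9$ & 4 & 2 & $\geq4$\\
\hline
6 & $14$ & $1^22^23^26^2$ & $7$ & 4 & 2 & $\geq4$\\
\hline
7 & $5,8,10$ & $1^37^3$ & $5,8,5$ & 3 & 2 & 3
\end{tabular}
\vspace{0.2cm}
\caption{The pairs excluded by Lemma \ref{glue}}\label{test}
\end{table}

\smallskip
{\em Step 3.} The remaining pair is $(7,12)$. Here $t=12$, $\rk N=6$ and $A_N\cong\F_7^3$.
The polynomials $\Phi_{12}$ and $x^2-1$ are coprime modulo $7$. Hence $N\otimes\Z_7$ is the orthogonal sum of
the kernel $N_1$ of $\Phi_{12}(g)$, of rank $4$, and the kernel $N_2$ of $g^2-1$, of rank $2$.
Modulo $7$ we have
\[
\Phi_{12}=(x^2-3)(x^2-5),
\]
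and both factors are irreducible. So $A_{N_1}$ is the sum of the eigenspaces of $g^2$ for the eigenvalues $3$ and $5$,
and each of them has even dimension over $\F_7$.
These eigenspaces are isotropic for the discriminant bilinear form, because $3^2\neq1$ and $5^2\neq 1$ in $\F_7$.
As the form is non-degenerate, they have the same dimension.
Thus $\dim A_{N_1}$ is a multiple of $4$, which forces $A_{N_1}=0$.
Then $A_N=A_{N_2}$ has length at most $2$, a contradiction.
\end{proof}

We next show that the exception found in \cite{MO} for K3 surfaces persists.

\begin{proposition}\label{sixty}
There is no admissible isometry with $t=60$.
\end{proposition}

\begin{proof}
Assume $t=60$. Every proper multiple $m$ of $60$ has $\varphi(m)\geq 32$, so $m=60$ by Proposition \ref{mixed}.
The kernel $T\subset\Lambda$ of $\Phi_{60}(g)$ has rank $16$. Since $T\otimes\R$ contains $P_1$ and is orthogonal to $P_2$,
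the signature of $T$ is $(2,14)$.

The lattice $T^\perp$ has rank $8$ and its real span contains $P_2$.
Thus the minimal polynomial of $g$ on $T^\perp$ is a product of distinct factors $\Phi_d$ with $d\mid 60$ and $\varphi(d)\leq 6$, that is,
\[
d\in\{1,2,3,4,5,6,10,12\}.
\]
For a proper divisor $d$ of $60$, the ideal $(\Phi_{60},\Phi_d)\subset\Z[x]$ is the unit ideal
unless $60/d$ is a power of a prime $p$, in which case it equals $(p,\Phi_d)$.
In our list this happens only for $d=12$. It follows that $A_T\cong A_{T^\perp}$ is killed by $5$ and by $\Phi_{12}(g)$.

In particular $g^6=-1$ on the $\F_5$-vector space $A_T$, so $A_T$ is the sum of the eigenspaces of $g^3$
for the eigenvalues $2$ and $3$. Both are isotropic for the discriminant quadratic form, since $2^2=3^2=-1$ in $\F_5$.
By non-degeneracy each has order $|A_T|^{1/2}$. Hence $T$ has an even unimodular overlattice.
This is impossible, because $2-14$ is not divisible by $8$.
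\end{proof}

\begin{proof}[Proof of the main Theorem]
Clearly (i) implies (ii). Let $f$ be as in (ii), and let $g$ be the isometry given by Lemma \ref{extend}.
Assume $\varphi(m)>20$. By Proposition \ref{mixed} we have $s=1$ and $\varphi(t)=\varphi(m)=22$,
so $m$ and $t$ belong to $\{23,46\}$.

Let $\rho=g^{m/23}$, $S=\Lambda^\rho$ and $T=S^\perp$. The characteristic polynomial of $\rho|_T$ is $\Phi_{23}$,
and $S\otimes\R=\langle\kappa,v\rangle$. Since $\rho$ acts trivially on $A_T\cong A_S$,
we have $(1-\rho)T^*\subset T$, so $|A_T|$ divides $\Phi_{23}(1)=23$.
An even positive definite lattice of rank $2$ is not unimodular, hence $\det S=23$.
In a basis starting with $v$, the Gram matrix of $S$ is
\begin{equation}\label{gram}
\begin{pmatrix}2(n-1)&b\\ b&2c\end{pmatrix},\qquad b^2+23=4(n-1)c.
\end{equation}
Thus $-23$ is a square modulo $4(n-1)$.

Assume now $m=46$ and let $\iota=g^{23}$. This involution fixes $\kappa$ and acts on $T$ as $\pm1$.
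It is not the identity on $H^2(X,\Z)$, so it acts as $-1$ on $T$, hence on $A_S\cong\Z/23$.
Therefore $\iota|_S$ is not the identity, and it must be the reflection in $v$.
Let $(v,S)=\delta\Z$ with $\delta>0$. Then $\delta$ divides both $23$ and $v^2$, and $v^2$ divides $2\delta$
because the reflection is integral. Since $v^2$ is even, $v^2\in\{2,46\}$.
The reflection in a vector of square $2$ acts trivially on $A_S$. So $v^2=46$ and $n=24$.
This proves that (ii) implies (iii).

For fixed $n$, the set of integers in Table \ref{orders} is closed under taking divisors.
So it contains the transcendental value of $f$, which is not $60$ by Proposition \ref{sixty}.
Examples \ref{natural}, \ref{ex23} and \ref{ex46} below show that (iii) implies (i)
and provide the required purely non-symplectic automorphisms.
\end{proof}

\section{Examples}

For completeness we give constructions for all rows of Table \ref{orders}.

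\begin{example}[The case $\varphi(m)\leq 20$]\label{natural}
By \cite{Keum} there is a projective K3 surface $Y$ with an automorphism of order $m$.
If $m\neq 60$, it can be chosen purely non-symplectic by \cite{MO}.
The induced automorphism of the Hilbert scheme $Y^{[n]}$ has the same order and the same transcendental value.
\end{example}

\begin{example}[Order $23$, see \cite{BCMS, BC}]\label{ex23}
By \cite{BCMS} there is a lattice $T$ of signature $(2,20)$ with $A_T\cong\Z/23$ and an isometry $\rho$
with characteristic polynomial $\Phi_{23}$. This isometry acts trivially on $A_T$.
If $-23$ is a square modulo $4(n-1)$, let $S$ be a lattice with basis $v,w$ and Gram matrix \eqref{gram}.
The two non-degenerate quadratic forms on $\Z/23$ are distinguished by their signature modulo $8$,
so $S$ and $T$ have opposite discriminant forms. Hence $S\oplus T$ has an overlattice isomorphic to $\Lambda$,
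to which $\id_S\oplus\rho$ extends as an isometry $g$.

The space $T\otimes\R$ is the orthogonal sum of eleven $\rho$-invariant definite planes, exactly one of which is positive.
Let $\sigma$ be an eigenvector of $\rho$ in the complexification of this plane.
By the surjectivity of the period map \cite{HuyBasic}, there is a manifold $X$ of $K3^{[n]}$ type with
$H^2(X,\Z)=v^\perp$ and period $\sigma$. Its Picard group is $S\cap v^\perp$, which is positive of rank one.
So $X$ is projective \cite{HuyBasic} and $g$ fixes an ample class.
By (b), the restriction of $g$ to $v^\perp$ is a monodromy operator.
A monodromy operator which preserves the Hodge structure and a K\"ahler class is induced by an automorphism
\cite[Theorem 1.3]{Markman}. We obtain a purely non-symplectic automorphism of order $23$.
\end{example}

\begin{example}[Order $46$, compare \cite{Muller}]\label{ex46}
In the previous example take $n=24$, $b=23$ and $c=6$.
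The reflection $r$ of $S$ given by $r(v)=-v$ and $r(w)=w-v$ fixes the generator $2w-v$ of $\Pic(X)$.
It acts as $-1$ on $A_S$, which is generated by $v/23$.
Thus $r\oplus(-\rho)$ extends to $\Lambda$. Its restriction to $v^\perp$ rotates the plane
$\langle \operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ and fixes an ample class, so it is a monodromy operator by (b).
As before, it is induced by a purely non-symplectic automorphism, now of order $46$.
\end{example}

\begin{remark}
Although the lists of orders almost coincide, manifolds of $K3^{[n]}$ type have mixed automorphisms
with no counterpart on K3 surfaces. For instance, the cubic fourfold
\[
x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0+x_5^3=0
\]
has the automorphism $\operatorname{diag}(\zeta,\zeta^9,\zeta^4,\zeta^3,\zeta^5,\xi)$,
where $\zeta$ and $\xi$ are roots of unity of orders $11$ and $3$.
On the variety of lines it induces an automorphism of order $33$ whose cube is symplectic of order $11$.
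A symplectic automorphism of finite order of a K3 surface has order at most $8$.
\end{remark}

\section{Autoequivalences}

Let $Y$ be a complex projective K3 surface and let $\operatorname{Stab}^\dagger(Y)$ be Bridgeland's
distinguished component of the space of stability conditions on $D^b(Y)$.
Huybrechts \cite{HuyConway} described the symplectic autoequivalences fixing a point of
$\operatorname{Stab}^\dagger(Y)$. Proposition \ref{mixed} gives the orders without the symplectic assumption.

\begin{corollary}\label{derived}
An integer $m$ is the order of an exact autoequivalence of some $D^b(Y)$ fixing a point of
$\operatorname{Stab}^\dagger(Y)$ if and only if $\varphi(m)\leq 20$.
\end{corollary}

\begin{proof}
Let $F$ be such an autoequivalence and let $g$ be the induced Hodge isometry of $\Lambda=H^*(Y,\Z)$.
Let $P_1$ be the plane spanned by the real and imaginary parts of the symplectic form.
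By \cite[Theorem 1.1]{Bridgeland}, the real and imaginary parts of the central charge span
a positive definite plane $P_2$ in the algebraic part of $\Lambda\otimes\R$, and no algebraic root is orthogonal to $P_2$.
The isometry $g$ fixes $P_2$ pointwise and rotates $P_1$. It preserves a maximal positive definite subspace,
so it has finite order, and it is admissible.

By the same theorem, the autoequivalences which preserve $\operatorname{Stab}^\dagger(Y)$ and act trivially on $\Lambda$
act freely on $\operatorname{Stab}^\dagger(Y)$. Thus $F$ and $g$ have the same order $m$.
If $\varphi(m)>20$, then $\varphi(t)=22$ by Proposition \ref{mixed}. This is impossible, because the transcendental
lattice of $Y$ has rank at most $21$.

Conversely, an automorphism of finite order of $Y$ fixes the stability condition defined by a sufficiently large
invariant ample class. So every $m$ with $\varphi(m)\leq 20$ occurs by \cite{Keum}.
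\end{proof}

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$},
in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem{BCMS} S. Boissi\`ere, C. Camere, G. Mongardi and A. Sarti,
\emph{Isometries of ideal lattices and hyperk\"ahler manifolds}, Int. Math. Res. Not. (2016).

\bibitem{BCS} S. Boissi\`ere, C. Camere and A. Sarti,
\emph{Classification of automorphisms on a deformation family of hyper-K\"ahler four-folds by $p$-elementary lattices},
Kyoto J. Math. 56 (2016).

\bibitem{BC} S. Brandhorst and A. Cattaneo,
\emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, Int. Math. Res. Not. (2023).

\bibitem{Bridgeland} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem{CC} C. Camere and A. Cattaneo,
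\emph{Non-symplectic automorphisms of odd prime order on manifolds of $K3^{[n]}$-type}, Manuscripta Math. 163 (2020).

\bibitem{CHVZ} M. Cheng, S. Harrison, R. Volpato and M. Zimet,
\emph{K3 string theory, lattices and moonshine}, Res. Math. Sci. 5 (2018).

\bibitem{GHV} M. Gaberdiel, S. Hohenegger and R. Volpato,
\emph{Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012).

\bibitem{HL} K. Harada and M.-L. Lang, \emph{On some sublattices of the Leech lattice}, Hokkaido Math. J. 19 (1990).

\bibitem{HT} B. Hassett and Y. Tschinkel,
\emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem{HM1} G. H\"ohn and G. Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra 448 (2016).

\bibitem{HM2} G. H\"ohn and G. Mason,
\emph{Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$},
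Bull. Inst. Math. Acad. Sin. (N.S.) 14 (2019).

\bibitem{HuyBasic} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results},
Invent. Math. 135 (1999); erratum, Invent. Math. 152 (2003).

\bibitem{HuyConway} D. Huybrechts,
\emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group},
Adv. Stud. Pure Math. 69 (2016).

\bibitem{Keum} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. 303 (2016).

\bibitem{MO} N. Machida and K. Oguiso,
\emph{On K3 surfaces admitting finite non-symplectic group actions}, J. Math. Sci. Univ. Tokyo 5 (1998).

\bibitem{Markman} E. Markman,
\emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties},
in: Complex and differential geometry, Springer Proc. Math. 8, 2011.

\bibitem{McMullen} C. McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. 658 (2011).

\bibitem{Mongardi} G. Mongardi,
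\emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016).

\bibitem{Muller} S. Muller,
\emph{Algebraically trivial automorphisms of irreducible holomorphic symplectic manifolds}, preprint.

\bibitem{Nikulin} V. V. Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\end{thebibliography}

\end{document}
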